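\documentclass[11pt]{article}
\title{Sums over matchings, multidimensional Hahn polynomials and intertwining functions on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}

\begin{document}

\maketitle

\begin{abstract}
Scarabotti associated with every binary tree an orthogonal basis of intertwining functions on the symmetric group, whose values are multidimensional Hahn polynomials. We give a short, self-contained proof of his theorem. Each basis function is a sum of products of differences, taken over the matchings that have a prescribed number of edges below each vertex of the tree. No difference equation is solved, and nothing is assumed about Hahn polynomials except their definition. The argument also gives the norms, the explicit two-row Littlewood--Richardson rule and the relation with Clebsch--Gordan coefficients.\footnote{{\it 2020 Mathematics Subject Classification.} Primary: 33C80. Secondary: 05E10, 20C30, 33C50.}
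\end{abstract}

\section{Introduction}

Many properties of the Hahn polynomials reflect the action of the symmetric group $S_n$ on the subsets of an $n$-element set. Dunkl \cite{Du1} expressed through these polynomials the functions on $m$-subsets that are invariant under a Young subgroup with two factors. For three factors \cite{Du2} he found the two-variable polynomials of Karlin and McGregor \cite{KM}. Scarabotti \cite{Sc1} treated an arbitrary Young subgroup $S_\ba=S_{a_1}\times\dotsb\times S_{a_h}$. His main theorem attaches to each binary tree with $h$ leaves an orthogonal basis of the $S_\ba$--$(S_{n-m}\times S_m)$-intertwining functions. This basis is adapted to the chain of subgroups defined by the tree, and its elements are products of Hahn polynomials \cite[Theorem 3.7, Corollary 3.8, Lemma 3.9]{Sc1}.

The proof in \cite{Sc1} starts from the decomposition of the Johnson scheme, the commutation relations of the Radon transforms, and the transformation and orthogonality formulas for Hahn polynomials. It solves a recurrence on the lowest level, distinguishing four cases, and then uses two double summations to carry the solution to higher levels and along the tree. The analytic $q$-version \cite{Sc2} also rests on raising and lowering operators. Alternatively, one can pass to $\mathfrak{sl}_2$ by Schur--Weyl duality; see \cite{BCV,Hu} for the $\mathfrak{sl}_2$ treatment of two factors, and \cite{Ro} for multivariable $q$-Hahn polynomials as coupling coefficients. On that route the Clebsch--Gordan coefficients must still be computed and identified with Hahn polynomials, as in \cite{Ko}.

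Our purpose is to replace these computations by one count. Let $z_p(Y)$ be $1$ if $p\in Y$ and $0$ otherwise. Given disjoint sets $A$ and $B$, form the sum
\[
\sum (z_{q_1}-z_{p_1})\dotsb(z_{q_r}-z_{p_r})
\]
over all sequences of distinct points $p_1,\dotsc,p_r\in A$ and $q_1,\dotsc,q_r\in B$. On expanding the product and evaluating at a set $Y$ of any size, one finds Dunkl's definition of the Hahn polynomial, term by term. On the other hand, every summand is a Specht polynomial, so the irreducible representation containing the sum is known in advance. If some points of $A$ and $B$ have already been matched, we apply the same count to those that remain. This accounts for all the shifts of parameters in the tree method. Apart from elementary representation theory, we use only Vandermonde's identity, once, to evaluate the norm.

The paper is arranged as follows. Section 2 introduces the functions attached to matchings and derives from them both the decomposition of the Johnson scheme and the explicit Littlewood--Richardson rule \cite[Theorem 2.6]{Sc1}. Section 3 proves the main theorem (Theorem \ref{main}). Section 4, on which the main theorem does not depend, recovers the formula for Clebsch--Gordan coefficients \cite[Theorem 4.4]{Sc1} and its multidimensional form. We do not revisit the supplementary material of \cite{Sc1} on induced representations and the full group of Regge symmetries. Statement numbers refer to the arXiv version of \cite{Sc1}.

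The earlier work closest to our method is that of Filmus \cite{Fi}. He wrote the Gelfand--Tsetlin basis (see also \cite{VT}) as sums of products of differences; this is the case of Theorem \ref{main} in which all $a_s=1$ and every right son is a leaf. He proved orthogonality by an involution on pairs of matchings, and found the norms by a bijective count involving cycles. We need neither of these arguments. The Specht polynomials \cite{Ja} and the square-free model of the two-row representations \cite{Du2} are classical. So are the results of Section \ref{johnson} (see \cite{CST,FM}), which we nevertheless prove. The idea of coupling spins by joining points in pairs comes from valence bond theory \cite{RTW} and Penrose's spin networks \cite{Pe}, and the generating function in Section 4 is van der Waerden's \cite{vdW}.

\section{Hahn polynomials and matchings}

\subsection{The one-variable polynomials}

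Write $(x)_r=x(x+1)\dotsb(x+r-1)$ and $[x]_r=x(x-1)\dotsb(x-r+1)$. A binomial coefficient $\binom{c}{u}$ is zero unless $0\leq u\leq c$. In Dunkl's normalization, which is the one used in \cite{Sc1}, the Hahn polynomials are defined by
\[
E_r(b,a,m,w)=\sum_{s=0}^r(-1)^s\binom{r}{s}(a-r+1)_s(-w)_s(b-r+1)_{r-s}(w-m)_{r-s}.
\]
With $m=u+w$ and falling factorials, the same sum reads
\begin{equation}\label{hahn}
E_r(b,a,u+w,w)=\sum_{s+t=r}(-1)^t\binom{r}{s}\,[w]_s[b-s]_t\,[u]_t[a-t]_s.
\end{equation}

Let $0\leq r\leq\min\{a,b\}$. If $u,w$ are nonnegative integers with $u+w=r$, only the term $s=w$ survives:
\begin{equation}\label{bottom}
E_r(b,a,r,w)=(-1)^u\,r!\,[a-u]_w[b-w]_u.
\end{equation}
Since $\binom{a}{u}[a-u]_w=[a]_r/u!$ and $\binom{b}{w}[b-w]_u=[b]_r/w!$, Vandermonde's identity gives
\begin{equation}\label{N}
\begin{split}
N_r(a,b)&:=\sum_{u+w=r}\binom{a}{u}\binom{b}{w}E_r(b,a,r,w)^2\\
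&=r!\,[a]_r[b]_r\sum_{u+w=r}\binom{r}{w}(a-r+1)_w(b-r+1)_u\\
&=r!\,[a]_r[b]_r\,(a+b-2r+2)_r>0.
\end{split}
\end{equation}

\subsection{Matchings and the Johnson scheme}\label{johnson}

Let $X$ be a totally ordered set with $n$ elements, $S_X$ its symmetric group and $\Omega_m$ the set of its $m$-subsets. Let $M^{n-m,m}$ be the space of complex functions on $\Omega_m$, with the scalar product of the counting measure. The Radon transforms are given by
\[
(R_qf)(Y)=\sum_{I\subseteq Y,\ |I|=|Y|-q}f(I).
\]
Let $d$ be the adjoint of $R_1$, and put $S^{n-k,k}=M^{n-k,k}\cap\operatorname{Ker}d$ for $0\leq k\leq n/2$.

We work with functions defined on \emph{all} subsets of $X$. We write $f|_m$ for the restriction of such a function to $\Omega_m$, and $\langle f,g\rangle_m$ for the scalar product of $f|_m$ and $g|_m$. For $I\subseteq X$, the function $z_I=\prod_{p\in I}z_p$ is the indicator of the sets containing $I$.

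A \emph{$k$-matching} $\mu$ of $X$ is a set of $k$ disjoint pairs of points, called edges. Put
\[
\chi_\mu=\prod_{\{p<q\}\in\mu}(z_q-z_p),\qquad
H_k=H_k(X)=\operatorname{span}\{\chi_\mu:\mu\text{ is a $k$-matching of }X\}.
\]
A permutation $\pi$ sends $\chi_\mu$ to $\pm\chi_{\pi\mu}$, so $H_k$ is an $S_X$-module. We have $\chi_\mu(Y)\neq0$ precisely when $Y$ contains exactly one end of every edge; we then say that $Y$ \emph{splits} $\mu$. In particular, $H_k|_m\neq0$ if and only if $k\leq m\leq n-k$.

Every $f\in H_k$ is a combination of the $z_I$ with $|I|=k$, and evaluation at $I$ shows that
\begin{equation}\label{expand}
f=\sum_{|I|=k}f(I)\,z_I.
\end{equation}
Thus $\langle f,g\rangle:=\langle f,g\rangle_k$ is a scalar product on $H_k$. For $m\geq k$, formula \eqref{expand} also gives
\begin{equation}\label{radon}
f|_m=R_{m-k}(f|_k),\qquad R_q(f|_m)=\binom{m-k+q}{q}f|_{m+q}.
\end{equation}
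The binomial coefficient counts the $m$-sets lying between a $k$-set and an $(m+q)$-set containing it.

\begin{lemma}\label{scalar}
Let $f\in H_k$ and $g\in H_l$. If $k\neq l$, then $\langle f,g\rangle_m=0$. If $k=l$, then
\[
\langle f,g\rangle_m=\binom{n-2k}{m-k}\langle f,g\rangle.
\]
\end{lemma}

\begin{proof}
We may assume that $l\leq k$ and $f=\chi_\mu$. By \eqref{expand} applied to $g$, it suffices to show that
\begin{equation}\label{upsum}
\sum_{Y\in\Omega_m,\ Y\supseteq I}\chi_\mu(Y)=\binom{n-2k}{m-k}\chi_\mu(I)\qquad\text{whenever }|I|\leq k.
\end{equation}
If $I$ misses an edge of $\mu$, exchanging the ends of that edge permutes the sets $Y$ and changes the sign of $\chi_\mu$, so both sides vanish. Otherwise $|I|=k$ and $I$ splits $\mu$. The sets $Y$ that contribute are then obtained by adding to $I$ any $m-k$ of the $n-2k$ unmatched points, and each contributes $\chi_\mu(I)$.
\end{proof}

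\begin{corollary}\label{decomp}
The spaces $H_k|_m$, $0\leq k\leq\min\{m,n-m\}$, are irreducible and pairwise inequivalent, and $M^{n-m,m}$ is their orthogonal sum. Moreover, $H_k\cong H_k|_m=R_{m-k}S^{n-k,k}$.
\end{corollary}

\begin{proof}
By Lemma \ref{scalar} these spaces are mutually orthogonal, and restriction is an isomorphism $H_k\to H_k|_m$. The $(Y,Y')$ entry of a matrix commuting with $S_X$ depends only on $|Y\setminus Y'|$, so the commutant of $M^{n-m,m}$ has dimension at most $\min\{m,n-m\}+1$. The orthogonal projections onto the spaces $H_k|_m$ therefore form a basis of it. This proves the first sentence.

Formula \eqref{upsum} with $m=k$ and $|I|=k-1$ gives $H_k|_k\subseteq\operatorname{Ker}d$. The other summands of $M^{n-k,k}$ lie in the range of $R_1$ by \eqref{radon}, and so are orthogonal to $\operatorname{Ker}d$. Hence $H_k|_k=S^{n-k,k}$, and \eqref{radon} completes the proof.
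\end{proof}

\subsection{The Littlewood--Richardson rule by adding edges}\label{secLR}

Let $X$ be the disjoint union of $A$ and $B$, where every point of $A$ precedes every point of $B$. Put $a=|A|$ and $b=|B|$. Call a triple $(i,j,k)$ of nonnegative integers \emph{admissible} if
\begin{equation}\label{adm}
0\leq r\leq\min\{a-2i,\,b-2j\},\qquad\text{where } r=k-i-j.
\end{equation}
This means that some $k$-matching has exactly $i$ edges inside $A$ and $j$ edges inside $B$. It is equivalent to the conditions $i+j\leq k$ and $k-a\leq j-i\leq b-k$ of \cite{Sc1}.

For an admissible triple, $\phi\in H_i(A)$ and $\psi\in H_j(B)$, define a function on the subsets of $X$ by
\begin{equation}\label{T}
T(\phi\otimes\psi)(Y)=E_r\bigl(b-2j,\,a-2i,\,|Y|-i-j,\,|Y\cap B|-j\bigr)\,\phi(Y\cap A)\,\psi(Y\cap B).
\end{equation}
The linear map $T=T^k_{ij}$ commutes with $S_A\times S_B$. The next lemma is the count described in the introduction.

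\begin{lemma}\label{key}
Let $\mu'$ be an $i$-matching of $A$ and $\mu''$ a $j$-matching of $B$. Then
\[
T(\chi_{\mu'}\otimes\chi_{\mu''})=r!\sum_\mu\chi_\mu,
\]
where $\mu$ runs over the matchings obtained from $\mu'\cup\mu''$ by adding $r$ edges between $A$ and $B$.
\end{lemma}

\begin{proof}
We evaluate at a set $Y$ with $|Y\cap A|=u$ and $|Y\cap B|=w$. First let $i=j=0$. The right side is the sum of $\prod_{e=1}^r(z_{q_e}-z_{p_e})$ over all sequences of distinct points $p_1,\dotsc,p_r\in A$ and $q_1,\dotsc,q_r\in B$. Expand the product, taking $z_{q_e}$ from $s$ of the factors and $-z_{p_e}$ from the other $t=r-s$. There are $\binom{r}{s}$ such selections, each with sign $(-1)^t$. In a nonzero term the $s$ selected points $q_e$ lie in $Y$, while the other $t$ are any further points of $B$. This gives $[w]_s[b-s]_t$ sequences $(q_e)$. Likewise there are $[u]_t[a-t]_s$ sequences $(p_e)$. The total is \eqref{hahn}.

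In general both sides have the factor $\chi_{\mu'}\chi_{\mu''}$, so we may assume that $Y$ splits $\mu'\cup\mu''$. Then $Y$ contains $u-i$ of the $a-2i$ unmatched points of $A$, and $w-j$ of the $b-2j$ unmatched points of $B$. Apply the first case to these two sets of unmatched points.
\end{proof}

\begin{theorem}\label{LR}
The map $T^k_{ij}$ takes $H_i(A)\otimes H_j(B)$ into $H_k(X)$ and multiplies scalar products by $N_r(a-2i,b-2j)$. Moreover,
\begin{equation}\label{branch}
H_k(X)=\bigoplus_{i,j\,:\,(i,j,k)\ \mathrm{admissible}}T^k_{ij}\bigl(H_i(A)\otimes H_j(B)\bigr)
\end{equation}
is an orthogonal decomposition into pairwise inequivalent irreducible $S_A\times S_B$-modules.
\end{theorem}

\begin{proof}
The image lies in $H_k(X)$ by Lemma \ref{key}. Group the $k$-sets $Y$ according to $|Y\cap A|=i+u$ and $|Y\cap B|=j+w$. Lemma \ref{scalar} and \eqref{N} give
\[
\begin{split}
\langle T(\phi\otimes\psi),T(\phi'\otimes\psi')\rangle
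&=\sum_{u+w=r}E_r(b-2j,a-2i,r,w)^2\,\langle\phi,\phi'\rangle_{i+u}\,\langle\psi,\psi'\rangle_{j+w}\\
&=N_r(a-2i,b-2j)\,\langle\phi,\phi'\rangle\,\langle\psi,\psi'\rangle.
\end{split}
\]
Thus $T$ is injective. By Corollary \ref{decomp} the summands in \eqref{branch} are irreducible and pairwise inequivalent, and hence orthogonal.

It remains to compare dimensions. Summing Corollary \ref{decomp} over $m$ gives $2^n=\sum_k(n-2k+1)\dim H_k(X)$, and similarly for $A$ and $B$. Cutting a rectangle into hooks gives $(\alpha+1)(\beta+1)=\sum_{r=0}^{\min\{\alpha,\beta\}}(\alpha+\beta-2r+1)$. With $\alpha=a-2i$ and $\beta=b-2j$, the equality $2^n=2^a2^b$ therefore becomes
\[
\sum_{k\leq n/2}(n-2k+1)\dim H_k(X)=\sum_{(i,j,k)\ \mathrm{admissible}}(n-2k+1)\dim H_i(A)\dim H_j(B).
\]
So the right side of \eqref{branch} cannot be a proper subspace for any $k$.
\end{proof}

\begin{remark}
By \eqref{radon}, the restriction of $T(\phi\otimes\psi)$ to $\Omega_m$ is the function $T_m(\phi|_i\otimes\psi|_j)$ of \cite[Theorem 2.6]{Sc1}. All three assertions of that theorem now follow. This function lies in $R_{m-k}S^{n-k,k}$; its squared norm is $\binom{n-2k}{m-k}N_r(a-2i,b-2j)\|\phi\|^2\|\psi\|^2$; and $R_qT_m=\binom{m-k+q}{q}T_{m+q}$.
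\end{remark}

\section{The tree method through matchings}

\subsection{Trees, labels and polynomials}\label{labels}

Let $\ba=(a_1,\dotsc,a_h)$ be a composition of $n$. Cut $X=\{1,\dotsc,n\}$ into consecutive intervals $A_1,\dotsc,A_h$ of these lengths, and put $S_\ba=S_{A_1}\times\dotsb\times S_{A_h}$. Since $\Omega_m=S_n/(S_{n-m}\times S_m)$, the $S_\ba$--$(S_{n-m}\times S_m)$-intertwining functions on $S_n$ are identified with the $S_\ba$-invariant elements of $M^{n-m,m}$.

Fix a planar rooted binary tree $\mathcal{T}$ whose leaves, from left to right, carry $A_1,\dotsc,A_h$. A tree with a single vertex is allowed. For a vertex $\tau$, let $X_\tau$ be the union of the intervals at or below $\tau$, and let $n_\tau=|X_\tau|$. The left and right sons of an internal vertex $\tau$ are denoted by $\tau'$ and $\tau''$. Products $\prod_\tau$ without further indication run over the internal vertices.

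A \emph{representation labeling} is a family of nonnegative integers $\bk=(k_\tau)$ that vanishes on the leaves and satisfies \eqref{adm} at every internal vertex. Explicitly,
\[
0\leq r_\tau\leq\min\{c_{\tau'},c_{\tau''}\},\qquad\text{where}\quad r_\tau=k_\tau-k_{\tau'}-k_{\tau''},\quad c_\tau=n_\tau-2k_\tau.
\]
We always write $k$ for the label of the root. Given $\bmm=(m_1,\dotsc,m_h)$, put $u_\tau=\sum_{A_s\subseteq X_\tau}m_s-k_\tau$. The \emph{multidimensional Hahn polynomial} of $\bk$, and the corresponding function on subsets of $X$, are
\begin{equation}\label{Phi}
\begin{split}
E_\bk(\bmm)&=\prod_\tau E_{r_\tau}\bigl(c_{\tau''},\,c_{\tau'},\,u_{\tau'}+u_{\tau''},\,u_{\tau''}\bigr),\\
\Phi_\bk(Y)&=E_\bk\bigl(|Y\cap A_1|,\dotsc,|Y\cap A_h|\bigr).
\end{split}
\end{equation}

The tree also determines a chain of subgroups. For $l\geq0$, let $P_l$ consist of the vertices at distance $l$ from the root, together with the leaves at smaller distance. Put $K_l=\prod_{\tau\in P_l}S_{X_\tau}$. If $L$ is the height of $\mathcal{T}$, then
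\[
S_n=K_0\geq K_1\geq\dotsb\geq K_L=S_\ba.
\]
Given $\bk$, let $W_0=H_k(X)$, and let $W_l$ be the $K_l$-submodule of $W_{l-1}$ isomorphic to $\bigotimes_{\tau\in P_l}S^{n_\tau-k_\tau,k_\tau}$. It exists and is unique, by Theorem \ref{LR} applied at each internal vertex of $P_{l-1}$. Both chains are constant for $l\geq L$. The line $W_L|_k\subseteq S^{n-k,k}$ is the one denoted by $[S^{(a_1)}\otimes\dotsb\otimes S^{(a_h)}]_{\mathcal{T}_{\mathrm r}(\bk)}$ in \cite{Sc1}.

\subsection{The basis of intertwining functions}

\begin{theorem}\label{main}
For every composition $\ba$ of $n$ with $h$ parts and every tree $\mathcal{T}$ with $h$ leaves, the following hold.
\begin{enumerate}
\item For each representation labeling $\bk$,
\[
\Phi_\bk=\Bigl(\prod_\tau r_\tau!\Bigr)\sum_\mu\chi_\mu,
\]
where $\mu$ runs over the matchings of $X$ having exactly $k_\tau$ edges inside $X_\tau$ for every vertex $\tau$.
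\item The function $\Phi_\bk$ spans $W_L$. Hence, for $k\leq m\leq n-k$, its restriction $\Phi_\bk|_m$ spans the line $R_{m-k}(W_L|_k)$ in $R_{m-k}S^{n-k,k}$.
\item For $0\leq m\leq n$, the functions $\Phi_\bk|_m$ with $k\leq\min\{m,n-m\}$ form an orthogonal basis of the $S_\ba$-invariant functions in $M^{n-m,m}$. Their norms are given by
\begin{equation}\label{norm}
\|\Phi_\bk\|_m^2=\binom{n-2k}{m-k}\prod_\tau N_{r_\tau}(c_{\tau'},c_{\tau''}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{scalar} and Corollary \ref{decomp}, part 3 follows from this statement:
\begin{itemize}
\item[$(*)$] The $\Phi_\bk$ with root label $k$ form an orthogonal basis of the $S_\ba$-invariants in $H_k(X)$, and $\|\Phi_\bk\|^2=\prod_\tau N_{r_\tau}(c_{\tau'},c_{\tau''})$.
\end{itemize}
We prove 1, 2 and $(*)$ by induction on $h$. For $h=1$ the only labeling is $k=0$, and $\Phi_\bk=1$ spans $H_0$. For $k>0$ the module $H_k$ has no nonzero invariants, being irreducible and inequivalent to $H_0$.

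Let $h>1$. Let $A,B$ be the sets, and $i,j$ the labels, attached to the two sons of the root. We mark by one or two primes the objects belonging to the left or right subtree. By induction $\Phi_{\bk'}\in H_i(A)$ and $\Phi_{\bk''}\in H_j(B)$. Comparing \eqref{Phi} with \eqref{T}, we find
\begin{equation}\label{rec}
\Phi_\bk=T^k_{ij}(\Phi_{\bk'}\otimes\Phi_{\bk''}).
\end{equation}

A matching as in part 1 consists of a matching of the same kind for $\bk'$, one for $\bk''$, and $k-i-j$ further edges between $A$ and $B$. So Lemma \ref{key} gives part 1.

For $l\geq1$ we have $K_l=K'_{l-1}\times K''_{l-1}$. Since $T$ is an injective intertwiner, the spaces $T(W'_{l-1}\otimes W''_{l-1})$ form a decreasing chain in $W_0$ with the isomorphism types that define the $W_l$. By uniqueness they are the $W_l$. Taking $l=L$ gives part 2.

Finally, take $S_\ba$-invariants in \eqref{branch}. By induction the tensors $\Phi_{\bk'}\otimes\Phi_{\bk''}$ with root labels $i,j$ form an orthogonal basis of the invariants in $H_i(A)\otimes H_j(B)$. Theorem \ref{LR} and \eqref{rec} now give $(*)$.
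\end{proof}

\begin{remark}\label{support}
The factors of \eqref{Phi} at or below a vertex $\tau$ form an element of $H_{k_\tau}(X_\tau)$. Hence $\Phi_\bk(Y)=0$ unless $0\leq u_\tau\leq c_\tau$ for all $\tau$. These are exactly the ranges to which the variables are confined in \cite{Sc1}, where the variable at $\tau$ is $|Y\cap X_{\tau''}|$. Thus $\Phi_\bk|_m$ is the function $\Phi(\mathcal{T}(\ba),m,\mathcal{T}_{\mathrm r}(\bk))$ of that paper, with the same normalization.

Formula \eqref{norm} is the result of iterating the norm formula of \cite[Theorem 2.6]{Sc1}. It should replace the product displayed in \cite[Section 3.3]{Sc1}, some of whose factors depend on the summation variables.
\end{remark}

Grouping the sets $Y$ into $S_\ba$-orbits gives the orthogonality relations of the polynomials.

\begin{corollary}
If the root labels of $\bk$ and $\tilde\bk$ are at most $\min\{m,n-m\}$, then
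\[
\sum_{m_1+\dotsb+m_h=m}\binom{a_1}{m_1}\dotsb\binom{a_h}{m_h}E_\bk(\bmm)E_{\tilde\bk}(\bmm)
=\delta_{\bk,\tilde\bk}\binom{n-2k}{m-k}\prod_\tau N_{r_\tau}(c_{\tau'},c_{\tau''}).
\]
\end{corollary}

\begin{example}
Take $\ba=(1,1,1,1)$, $m=2$, and the tree whose root separates $\{1,2\}$ from $\{3,4\}$. Let $i,j$ be the labels of the sons of the root. The six basis functions are as follows.
\[
\begin{array}{c|c|c}
(i,j,k)&\Phi_\bk&\|\Phi_\bk\|_2^2\\ \hline
(0,0,0)&1&6\\
(1,0,1)&z_2-z_1&4\\
(0,1,1)&z_4-z_3&4\\
(0,0,1)&(z_3-z_1)+(z_3-z_2)+(z_4-z_1)+(z_4-z_2)&32\\
(1,1,2)&(z_2-z_1)(z_4-z_3)&4\\
(0,0,2)&2(z_3-z_1)(z_4-z_2)+2(z_4-z_1)(z_3-z_2)&48
\end{array}
\]
\end{example}

\section{Matchings and Clebsch--Gordan coefficients}

\subsection{Two tensor factors}

Let $V_{c/2}$ be the space of forms of degree $c$ in $x,y$, on which $SU(2)$ acts by linear substitution. Its standard orthonormal basis consists of the vectors $e^c_u=\binom{c}{u}^{1/2}x^uy^{c-u}$, written $\psi^{c/2}_{c/2-u}$ in \cite{Sc1}. Let $n=a+b$ and $0\leq k\leq\min\{a,b\}$. The Clebsch--Gordan coefficients are, by definition, the matrix entries
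\[
C^{\frac a2,\frac b2,\frac n2-k}_{\frac a2-u,\frac b2-w,\frac n2-m}=\langle Je^{n-2k}_{m-k},\,e^a_u\otimes e^b_w\rangle
\]
of the unique isometric intertwiner $J:V_{n/2-k}\to V_{a/2}\otimes V_{b/2}$ such that $\langle Je^{n-2k}_0,e^a_0\otimes e^b_k\rangle>0$.

\begin{theorem}\label{CG}
Let $0\leq u\leq a$ and $0\leq w\leq b$, and suppose that $m=u+w$ satisfies $k\leq m\leq n-k$. Then
\begin{equation}\label{CG1}
C^{\frac a2,\frac b2,\frac n2-k}_{\frac a2-u,\frac b2-w,\frac n2-m}=\rho^{1/2}E_k(b,a,m,w),
\end{equation}
where
\[
\rho=\frac{\binom au\binom bw}{\binom{n-2k}{m-k}N_k(a,b)}
=\frac{(a-k)!\,(b-k)!\,(m-k)!\,(n-m-k)!\,(n-2k+1)}{u!\,(a-u)!\,w!\,(b-w)!\,(n-k+1)!\,k!}.
\]
Moreover, in the form of \cite[Theorem 4.4]{Sc1},
\begin{equation}\label{CG2}
C^{\frac{n-m}2,\frac m2,\frac n2-k}_{\frac{n+m}2-a-w,\,w-\frac m2,\,\frac n2-a}=(-1)^k\rho^{1/2}E_k(b,a,m,w).
\end{equation}
\end{theorem}

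\begin{proof}
Define a linear map $J$ by the entries on the right of \eqref{CG1}, with zero entries for $u+w\neq m$. It is an isometry by \eqref{norm} for the tree with two leaves. It satisfies the positivity condition by \eqref{bottom}. It remains to show that it commutes with $SU(2)$.

Take $A,B$ as in Section \ref{secLR}. Give a point of $A$ the weight $\xi x_1$ if it lies in $Y$, and $\eta y_1$ if it does not. Use $\xi x_2$ and $\eta y_2$ for the points of $B$, and let the weight of $Y$ be the product over all points. If $\mu$ consists of $k$ edges between $A$ and $B$, the weighted sum of $\chi_\mu(Y)$ over all $Y$ factors. Each edge gives $\xi\eta(y_1x_2-x_1y_2)$, and each unmatched point gives $\xi x_1+\eta y_1$ or $\xi x_2+\eta y_2$. Summing over the $[a]_k[b]_k/k!$ such matchings and using Lemma \ref{key}, we obtain
\begin{multline*}
\sum_{u,w}\binom au\binom bw E_k(b,a,u+w,w)\,\xi^{u+w-k}\eta^{n-k-u-w}\,x_1^uy_1^{a-u}x_2^wy_2^{b-w}\\
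=[a]_k[b]_k\,(y_1x_2-x_1y_2)^k(\xi x_1+\eta y_1)^{a-k}(\xi x_2+\eta y_2)^{b-k}.
\end{multline*}
The left side is $N_k(a,b)^{1/2}J\bigl((\xi x+\eta y)^{n-2k}\bigr)$. The determinant $y_1x_2-x_1y_2$ is $SU(2)$-invariant, and powers of linear forms span $V_{n/2-k}$. Hence $J$ is an intertwiner, which proves \eqref{CG1}.

For \eqref{CG2}, consider $G(Z,Y)=k!\sum_\mu\chi_\mu(Z)\chi_\mu(Y)$, the sum being over all $k$-matchings of $X$. This kernel does not depend on the order of $X$. If $Z$ is placed last in the order, $\chi_\mu(Z)$ is $1$ when all edges join $Z$ to its complement, and $0$ otherwise. So for $k\leq|Z|\leq n-k$, Lemma \ref{key} gives
\[
G(Z,Y)=E_k\bigl(|Z|,\,n-|Z|,\,|Y|,\,|Y\cap Z|\bigr).
\]
The kernel is symmetric, and complementing one argument multiplies it by $(-1)^k$. Thus $G(Y,A)=(-1)^kG(B,Y)$, that is,
\[
E_k(m,n-m,a,u)=(-1)^kE_k(b,a,m,w).
\]
Now replace $(a,b,m,u,w)$ by $(n-m,m,a,a-u,u)$ in \eqref{CG1}. This leaves $\rho$ unchanged and gives \eqref{CG2}.
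\end{proof}

\subsection{Several tensor factors}

We return to the notation of Section \ref{labels}. A labeling $\bk$ specifies at each internal vertex an intertwiner $J:V_{c_\tau/2}\to V_{c_{\tau'}/2}\otimes V_{c_{\tau''}/2}$. Composing these from the root to the leaves embeds $V_{n/2-k}$ in $V_{a_1/2}\otimes\dotsb\otimes V_{a_h/2}$. For $k\leq m\leq n-k$, let $v_{\bk,m}$ be the image of $e^{n-2k}_{m-k}$. These are the coupled vectors of the tree method for $SU(2)$.

\begin{corollary}\label{multi}
We have
\[
v_{\bk,m}=\frac{1}{\|\Phi_\bk\|_m}\sum_{m_1+\dotsb+m_h=m}\left[\binom{a_1}{m_1}\dotsb\binom{a_h}{m_h}\right]^{1/2}E_\bk(\bmm)\;e^{a_1}_{m_1}\otimes\dotsb\otimes e^{a_h}_{m_h}.
\]
\end{corollary}

\begin{proof}
Compare the coefficients of $e^{a_1}_{m_1}\otimes\dotsb\otimes e^{a_h}_{m_h}$. Both vanish unless $0\leq u_\tau\leq c_\tau$ for all $\tau$; on the right this is Remark \ref{support}. In that range, since $u_\tau=u_{\tau'}+u_{\tau''}-r_\tau$, formula \eqref{CG1} shows that the coefficient on the left is
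\[
E_\bk(\bmm)\prod_\tau\left[\frac{\binom{c_{\tau'}}{u_{\tau'}}\binom{c_{\tau''}}{u_{\tau''}}}{\binom{c_\tau}{u_\tau}N_{r_\tau}(c_{\tau'},c_{\tau''})}\right]^{1/2}.
\]
All binomial coefficients cancel except those of the leaves and the root. Now use \eqref{norm}.
\end{proof}

Identify $e^{a_1}_{m_1}\otimes\dotsb\otimes e^{a_h}_{m_h}$ with the indicator, normalized to length one, of the orbit $\{Y:|Y\cap A_s|=m_s\text{ for all }s\}$. Corollary \ref{multi} then says that $v_{\bk,m}$ is the normalized intertwining function $\Phi_\bk|_m/\|\Phi_\bk\|_m$. Thus the tree methods for $S_n$ and for $SU(2)$ produce the same orthonormal basis, signs included.

\end{document}
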